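# A short proof of dihedral rigidity for convex polytopes by Witten deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the scalar curvature rigidity theorem of Gromov and Brendle–Wang for polytopes with acute angles. Instead of rounding off the corners and solving a boundary value problem, we add to the Dirac operator a potential that blows up at the faces. After one completion of a square, the scalar curvature, the mean curvatures and the angle differences appear as the three terms of a single function. The only index needed is computed by hand. The proof is the same in every dimension and does not use acuteness.

## 1. Introduction

Let $\Omega=\bigcap_{i=1}^m\{u_i\le 0\}\subset\mathbb R^n$, $n\ge 3$, be a compact convex polytope with non-empty interior. The $u_i$ are non-constant affine functions, and no inequality is redundant. Let $F_i=\Omega\cap\{u_i=0\}$, and let $N_i$ be its Euclidean outward unit normal.

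Let $g=\langle\cdot,\cdot\rangle$ be a smooth Riemannian metric on a neighbourhood of $\Omega$, with scalar curvature $R$. Using $g$, define on all of $\Omega$
$$\nu_i=\nabla u_i/|\nabla u_i|,\qquad H_i=\operatorname{div}\nu_i .$$
Along $F_i$ these are the outward unit normal and the mean curvature. A dot denotes the Euclidean inner product.

**Theorem 1.** *Suppose that $R\ge0$ on $\Omega$, that $H_i\ge0$ on $F_i$ for all $i$, and that*
$$\langle\nu_i,\nu_j\rangle\le N_i\cdot N_j\quad\text{on }F_i\cap F_j\quad\text{for all }i\ne j.\tag{1}$$
*Then the curvature tensor of $g$ vanishes on $\Omega$, the second fundamental form of each $F_i$ vanishes, and equality holds in (1).*

The main theorem of Brendle and Wang [4] is Theorem 1 under the additional hypothesis that $N_i\cdot N_j\le0$ whenever distinct faces $F_i$ and $F_j$ meet.

### Previous work

Gromov conjectured dihedral rigidity in [7] and sketched a proof for acute angles in [8, §3.18]. Li [11, 12] treated certain cones and prisms with minimal hypersurfaces. Wang, Xie and Yu [13] approach the general conjecture through index theory on polyhedral manifolds, and give a shorter account in dimension three in [14].

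Brendle [3] proved the case of matching angles by approximating $\Omega$ with smooth domains. Brendle and Wang [4] proved the acute case by an iterated smoothing and a Fefferman–Phong estimate. Recently Bi [2] streamlined the smoothing method and proved the general conjecture, in which (1) is assumed only along faces of codimension two.

Bi's is the simplest earlier proof of Theorem 1 that I know. Like [3] and [4], it rounds off the corners, constructs a sphere-valued map on the rounded boundary, and compares the differential of that map with the mean curvature. It then relies on the elliptic boundary value problem of [3, §2].

### What is new

The contribution of this paper is the proof, not the statement. We take explicit functions $f_i\ge0$ concentrated near $F_i$ and add the potential $\Phi=\sum f_iN_i$ to the Dirac operator. We then complete the square in the Lichnerowicz formula using the vector field $X=\sum f_i\nu_i$. The angles enter only through
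$$|\Phi|^2-|X|^2=\sum_{i\ne j}f_if_j\big(N_i\cdot N_j-\langle\nu_i,\nu_j\rangle\big),$$
which holds however many faces meet.

There is no smoothing of $\Omega$, no interpolation of normals, no Morrey estimate, no boundary regularity theory, no index theorem and no distinction between even and odd $n$. We use only the Lichnerowicz formula, interior elliptic regularity, homotopy invariance of the Fredholm index, and basic facts about $H^1$: Hardy's inequality, Rellich's theorem and traces.

Sections 2–5 contain the whole proof. Section 6, which is not needed for Theorem 1, adds a device from [2] to recover the general conjecture as well.

### Sources of ideas

Dirac operators with potentials go back to Callias [5] and Witten [16]. For their use in scalar curvature geometry see Cecchini–Zeidler [6] and, for vector-valued potentials on cubes, Wang–Xie–Yu [15]. That a large potential imitates a local boundary condition is familiar from physics [1]. The involutions $\chi_i$ below are the boundary chiralities of [3, 13], and our last algebraic step is a version of the argument in [3, §4].

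## 2. The operator and the main identity

### The polytope

Place the origin in the interior of $\Omega$ and put
$$\ell_i=u_i/u_i(0),\qquad \ell=\min_i\ell_i .$$
Then $\Omega=\{\ell\ge0\}$, $\ell_i(0)=1$ and $\nu_i=-\nabla\ell_i/|\nabla\ell_i|$. For $p\in\mathbb R^n$, regard $x-p$ as a vector field in the variable $x$. Since $\ell_j$ is affine,
$$d\ell_j(x-p)=\ell_j-\ell_j(p),\qquad \langle\nu_j,x-p\rangle=\frac{\ell_j(p)-\ell_j}{|\nabla\ell_j|}.\tag{2}$$

Let $F_i^\circ=\{p\in F_i:\ell_j(p)>0\text{ for all }j\neq i\}$. The segment from $0$ to a point violating only the $i$-th inequality meets $F_i^\circ$. So $F_i^\circ$ is non-empty, and by convexity it is dense in $F_i$.

### Spinors

Let $\mathrm{Cl}=\mathrm{Cl}^+\oplus\mathrm{Cl}^-$ be the real Clifford algebra of $\mathbb R^n$, with $v^2=-|v|^2$, split into its even and odd parts. Let $\alpha$ be the automorphism equal to $\pm1$ on $\mathrm{Cl}^\pm$. We declare the monomials $E_I$ in the standard basis $E_1,\dots,E_n$ to be orthonormal. Left and right multiplication by a unit vector are then skew-symmetric isometries.

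We shall use the following fact twice:
$$z\in\mathrm{Cl},\quad N_iz=\alpha(z)N_i\ \text{ for all }i\qquad\Longrightarrow\qquad z\in\mathbb R.\tag{3}$$
Indeed, the $N_i$ span $\mathbb R^n$ because $\Omega$ is bounded. Writing $z=\sum z_IE_I$, we get $0=E_az-\alpha(z)E_a=2E_a\sum_{I\ni a}z_IE_I$ for every $a$.

Let $e_1,\dots,e_n$ be the $g$-orthonormal frame obtained from the coordinate frame by the Gram–Schmidt process. In Clifford products, a tangent vector $\sum v_ae_a$, such as $\nu_i$, stands for $\sum v_aE_a$. The $N_i$ are always regarded as constant elements of $\mathbb R^n\subset\mathrm{Cl}$.

For functions $s:\Omega\to\mathrm{Cl}$, the spin connection and the Dirac operator are
$$\nabla_vs=\partial_vs+\tfrac14\sum_{a,b}\langle\nabla_ve_a,e_b\rangle E_aE_b\,s,\qquad Ds=\sum_a e_a\nabla_{e_a}s .$$
We recall their standard properties [10, Ch. II, §§4, 5, 7, 8]. The connection is metric, commutes with $\alpha$ and with right multiplication by constants, and satisfies $\nabla_v(Ys)=(\nabla_vY)s+Y\nabla_vs$ for vector fields $Y$. Its curvature is left multiplication by $\frac14\sum_{a,b}\langle \mathrm{Rm}(v,w)e_a,e_b\rangle E_aE_b$. The operator $D$ is formally self-adjoint, and $D^2=\nabla^*\nabla+R/4$.

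Integrals are taken over $\Omega$ with respect to $g$, and $\|\cdot\|$ is the $L^2$ norm. The space $H^1_0$ is the $H^1$-closure of the smooth $\mathrm{Cl}$-valued functions with compact support in the interior of $\Omega$. Hardy's inequality $\int_0^\infty w^2t^{-2}\,dt\le4\int_0^\infty (w')^2\,dt$ for $w\in C_c^\infty(0,\infty)$, applied on lines normal to each face, gives
$$\|s/\ell\|\le C\|s\|_{H^1}\qquad(s\in H^1_0).\tag{4}$$

### The operator

Let $K\ge1$ be a constant, to be fixed in Section 3, and let $0<\delta\le\frac12$. Write $t_+=\max(t,0)$. In the interior of $\Omega$ define the locally Lipschitz objects
$$f_i=K\Big(\frac1{\ell_i}-\frac1\delta\Big)_+,\qquad \Phi=\sum_if_iN_i,\qquad X=\sum_if_i\nu_i .$$
Almost everywhere,
$$\nabla f_i=b_i\nu_i,\qquad\text{where}\quad b_i=K|\nabla\ell_i|\,\ell_i^{-2}\,\mathbf 1_{\{\ell_i<\delta\}}\ge0 .$$
Set
$$Bs=Ds+\alpha(s)\Phi,\qquad \widetilde\nabla_vs=\nabla_vs+\langle X,v\rangle s,\qquad \chi_is=-\nu_i\,\alpha(s)N_i .$$
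The operator $B$ exchanges even and odd functions. By (4), it is bounded from $H_0^1$ to $L^2$.

For a unit vector $N$, the map $s\mapsto\alpha(s)N$ is an isometric involution, hence symmetric, and it anticommutes with left multiplication by vectors. Therefore $B$ is formally self-adjoint and each $\chi_i$ is a symmetric involution.

**Lemma 2.** *For any metric $g$ and any $s\in H^1_0$,*
$$\|Bs\|^2=\mathcal E(s)+\int V|s|^2,\tag{5}$$
*where*
$$\mathcal E(s)=\|\widetilde\nabla s\|^2+\frac12\sum_i\int b_i\,|s-\chi_is|^2,$$
$$V=\frac R4+\sum_if_iH_i+\sum_{i\ne j}f_if_j\big(N_i\cdot N_j-\langle\nu_i,\nu_j\rangle\big).$$

*Proof.* By (4), we may assume that $s$ is smooth with compact support in the interior. Put $Ts=\alpha(s)\Phi$. Then $T^2=|\Phi|^2$ and
$$(DT+TD)s=\sum_i(\nabla f_i)\,\alpha(s)N_i=-\sum_ib_i\chi_is .$$
The Lichnerowicz formula therefore gives
$$\|Bs\|^2=\|\nabla s\|^2+\int\Big(\frac R4+|\Phi|^2\Big)|s|^2-\sum_i\int b_i\langle\chi_is,s\rangle.\tag{6}$$
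Next, $|\widetilde\nabla s|^2=|\nabla s|^2+X(|s|^2)+|X|^2|s|^2$. Integrating by parts, we get
$$\|\nabla s\|^2=\|\widetilde\nabla s\|^2+\int\big(\operatorname{div}X-|X|^2\big)|s|^2,\qquad \operatorname{div}X=\sum_i(b_i+f_iH_i).$$
Insert this in (6), expand $|\Phi|^2-|X|^2$, and use $|s|^2-\langle\chi_is,s\rangle=\frac12|s-\chi_is|^2$. ∎

## 3. A solution of $Bs=0$

This section uses no assumption on curvature or angles.

**Lemma 3.** *There is a constant $K$ such that, for every $\delta\in(0,\frac12]$, the equation $Bs=0$ has a non-zero even solution in $H_0^1$.*

*Proof.* Consider the metrics $g_t=(1-t)g_{\rm eucl}+tg$ for $0\le t\le1$. The coefficients of $D$ depend smoothly on $t$, and $\Phi$ does not depend on $t$. So we have a norm-continuous path of operators
$$B_t:H_0^1(\Omega,\mathrm{Cl}^+)\to L^2(\Omega,\mathrm{Cl}^-).$$
It suffices to show that each $B_t$ is Fredholm and that $B_0$ has index $1$, for then $B_1$ has index $1$. Steps 1 and 2 apply to each $g_t$, with constants uniform in $t$.

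*Step 1: coercivity.* Where $f_i\ne0$ we have $\ell_i\le\frac12$, so $N_i\cdot x$ is bounded below by a positive constant. Pairing $\Phi$ with $x$ gives
$$|\Phi|\ge c\sum_i f_i\ge cK(\ell^{-1}-\delta^{-1})_+ .$$
Also $\sum b_i\le CK\ell^{-2}$. Here $c,C>0$ do not depend on $K$ or $\delta$. Hence
$$|\Phi|^2-\sum_ib_i\ \ge\ \big(\tfrac12c^2K^2-CK\big)\ell^{-2}-c^2K^2\delta^{-2}.$$
Fix $K$ so that $\frac12c^2K^2-CK>\sup|\nabla\ell|^2$ for all $t$. Then (6) yields
$$\|\nabla s\|^2+\int|\nabla\log\ell|^2|s|^2\le\|Bs\|^2+C_\delta\|s\|^2\qquad(s\in H_0^1).\tag{7}$$
By (7) and Rellich's theorem, $B:H_0^1\to L^2$ has finite-dimensional kernel and closed range.

*Step 2: every weak solution $s\in L^2$ of $Bs=0$ in the interior lies in $H_0^1$.* By interior regularity, $s\in H^1_{\rm loc}$. For Lipschitz functions $\zeta$ we have $|B(\zeta s)|=|\nabla\zeta|\,|s|$. Take $\zeta=\min(k\ell,1)$ with $k\ge1$.

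By (7), the compactly supported functions $(\zeta-\varepsilon)_+s$ stay bounded in $H_0^1$ as $\varepsilon\downarrow0$. So $\zeta s\in H_0^1$. Now apply (7) to $\zeta s$. Since $|\nabla\zeta|\le\zeta|\nabla\log\ell|$, we obtain $\|\nabla(\zeta s)\|^2\le C_\delta\|s\|^2$. Letting $k\to\infty$ gives $s\in H_0^1$.

Consequently, the orthogonal complement of the range of $B_t$ is the space of odd solutions of $Bs=0$ in $H_0^1$. This space is finite-dimensional, so $B_t$ is Fredholm.

*Step 3: the Euclidean metric.* Here $\nu_i=N_i$, $V=0$ and $X=\Phi=\nabla W$, where
$$W=\sum_i\frac K{|\nabla\ell_i|}\int_{\ell_i}^\infty\Big(\frac1y-\frac1\delta\Big)_+dy\ \ge\ 0 .$$
The bounded scalar function $e^{-W}$ solves $Bs=0$, so it lies in $H_0^1$ by Step 2.

Conversely, let $s\in H_0^1$ solve $Bs=0$. Then $\mathcal E(s)=0$ by (5). Thus $s=e^{-W}z$ with $z\in\mathrm{Cl}$ constant, and $\chi_iz=z$ for every $i$. This says that $N_iz=\alpha(z)N_i$, so $z\in\mathbb R$ by (3). The even solutions therefore form a line, and there is no non-zero odd solution. Hence $B_0$ has index $1$. ∎

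## 4. The negative part of $V$ is negligible

From now on $K$ is fixed, and $g$ satisfies the hypotheses of Theorem 1. Positive constants $c,C$ may depend on $\Omega$, $g$ and $K$, but not on $\delta$.

We need an elementary case of Hoffman's error bound [9].

**Lemma 4.** *Let $\lambda$ be affine and non-negative on $\Omega$. If $\varphi$ is Lipschitz on $\Omega$ and $\varphi\ge0$ on $G=\Omega\cap\{\lambda=0\}$, then $\varphi\ge-C\lambda$ on $\Omega$ for some $C=C(\Omega,\lambda,\varphi)$.*

*Proof.* If $G=\emptyset$, then $\min_\Omega\lambda>0$ and the claim is clear. Otherwise, write $x\in\Omega$ as a convex combination of the vertices. The vertices outside $G$ have total weight at most $C\lambda(x)$. Replacing them by a fixed point of $G$ gives a point of $G$ within distance $C\lambda(x)$ of $x$. ∎

**Lemma 5.** *For all $s\in H_0^1$ and all $\delta,\eta\in(0,\frac12]$,*
$$\int_{\{\ell<\eta\}}|s|^2\le C\eta\,\big(\|s\|^2+\|\widetilde\nabla s\|^2\big),\tag{8}$$
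$$-\int V|s|^2\le C\sqrt\delta\,\big(\|s\|^2+\|\widetilde\nabla s\|^2\big).\tag{9}$$

*Proof.* For a Lipschitz vector field $Z$ on $\Omega$, the identity $\int\operatorname{div}(|s|^2Z)=0$ reads
$$\int\big(2\langle X,Z\rangle-\operatorname{div}Z\big)|s|^2=2\int\langle\widetilde\nabla_Zs,s\rangle.\tag{10}$$

To prove (8), take $Z=\min(\ell,\eta)\,x$, so that $|Z|\le C\eta$. By (2) with $p=0$, we have $\langle X,Z\rangle\ge0$ and
$$-\operatorname{div}Z=(1-\ell)\mathbf 1_{\{\ell<\eta\}}-\min(\ell,\eta)\operatorname{div}x\ \ge\ \tfrac12\mathbf 1_{\{\ell<\eta\}}-C\eta .$$
So (10) gives (8).

To prove (9), put $L=\{\ell<\delta\}$ and $\kappa_i=\ell_if_i=K(1-\ell_i/\delta)_+$. Note that $0\le\kappa_i\le K\mathbf 1_L$. By Lemma 4, throughout $\Omega$,
$$H_i\ge-C\ell_i,\qquad N_i\cdot N_j-\langle\nu_i,\nu_j\rangle\ge-C(\ell_i+\ell_j).$$
Since $R\ge0$, it follows that
$$-V\le C\,\mathbf 1_L+C\sum_{i\ne j}\kappa_if_j .$$

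Fix points $p_i\in F_i^\circ$ and take $Z=\sum_i\kappa_i\,(x-p_i)$. By (2),
$$|d\kappa_i(x-p_i)|=K\,\frac{\ell_i}{\delta}\,\mathbf 1_{\{\ell_i<\delta\}}\le K\mathbf 1_L,$$
so $|Z|+|\operatorname{div}Z|\le C\,\mathbf 1_L$. Again by (2), and because $\ell_j(p_i)>0$ for $j\ne i$,
$$\langle X,Z\rangle=\sum_{i,j}\kappa_i\,\frac{f_j\,\ell_j(p_i)-\kappa_j}{|\nabla\ell_j|}\ \ge\ c\sum_{i\ne j}\kappa_if_j-C\,\mathbf 1_L .$$
Combining these bounds gives
$$-V\le C_1\big(2\langle X,Z\rangle-\operatorname{div}Z\big)+C_2\,\mathbf 1_L$$
with $C_1,C_2$ independent of $\delta$. Hence, by (10),
$$-\int V|s|^2\le C\int_L\big(|s|\,|\widetilde\nabla s|+|s|^2\big).$$
Now (9) follows from the Cauchy–Schwarz inequality and (8) with $\eta=\delta$. ∎

## 5. Proof of Theorem 1

By Lemma 3 there are even functions $s_\delta\in H_0^1$ with $Bs_\delta=0$ and $\|s_\delta\|=1$. By (5) and (9), $\mathcal E(s_\delta)\le C\sqrt\delta\,(1+\mathcal E(s_\delta))$. Therefore
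$$\mathcal E(s_\delta)\to0\qquad\text{as }\delta\to0.\tag{11}$$

*Step 1: a parallel limit.* On $\{\ell>\eta\}$ we have $\widetilde\nabla=\nabla$ once $\delta\le\eta$. On the rest of $\Omega$, the integral of $|s_\delta|^2$ is at most $C\eta$, by (8). By Rellich's theorem and a diagonal argument, $s_\delta$ converges in $L^2(\Omega)$ along a sequence $\delta\to0$. The limit $s$ is even and satisfies $\|s\|=1$.

By (11), $\nabla s=0$ in the interior. So $s$ is smooth there, and parallel transport along rays from the origin extends it smoothly to $\Omega$.

*Step 2: the boundary condition.* Let $p\in F_i^\circ$. Choose a smooth function $\zeta$ with $\zeta(p)=1$ and with compact support in $\bigcap_{j\ne i}\{\ell_j>0\}$. Then $P=\zeta(1-\chi_i)$ is a smooth field of endomorphisms, independent of $\delta$, and
$$\nabla_v(Ps_\delta)=(\nabla_vP)s_\delta+P\,\widetilde\nabla_vs_\delta-\langle X,v\rangle Ps_\delta .$$
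For small $\delta$ we have $|X|^2=f_i^2\le Cb_i$ on the support of $\zeta$. Hence
$$\|\nabla(Ps_\delta)\|^2\le C_\zeta\big(1+\mathcal E(s_\delta)\big).$$
So $Ps_\delta$ is bounded in $H_0^1$, and its limit $Ps$ lies in $H_0^1$. Being smooth up to the boundary, $Ps$ vanishes at $p$. Thus $\chi_is=s$ on $F_i^\circ$, and by continuity on $F_i$. Since $s$ is even, this says that
$$\nu_i\,s=s\,N_i\qquad\text{on }F_i.\tag{12}$$

*Step 3: $s$ is invertible.* Let $z\mapsto\bar z$ be the anti-automorphism of $\mathrm{Cl}$ with $\bar v=-v$ for $v\in\mathbb R^n$. We have $\overline{E_aE_b}=-E_aE_b$ for $a\ne b$. So $\nabla s=0$ implies that the even element $z=\bar ss$ is constant on $\Omega$.

Conjugating (12) gives $\bar s\nu_i=N_i\bar s$ on $F_i$. Evaluating at a point of $F_i$, we find
$$N_iz=\bar s\,\nu_i\,s=zN_i .$$
By (3), $z$ is real. It therefore equals the scalar part of $\bar ss$, which is $|s|^2$. As $\|s\|=1$, we have $z>0$. So $s$ is invertible in $\mathrm{Cl}$ at every point of $\Omega$.

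*Step 4: conclusion.* Since $s$ is parallel,
$$\sum_{a,b}\langle\mathrm{Rm}(v,w)e_a,e_b\rangle E_aE_b\,s=0$$
for all $v,w$. Cancelling $s$ gives $\mathrm{Rm}=0$.

Differentiating (12) along a vector $v$ tangent to $F_i^\circ$ gives $(\nabla_v\nu_i)s=0$. So the second fundamental form vanishes on $F_i^\circ$, and by continuity on $F_i$.

Finally, on $F_i\cap F_j$, equation (12) gives
$$-2\langle\nu_i,\nu_j\rangle=\nu_i\nu_j+\nu_j\nu_i=s\,(N_iN_j+N_jN_i)\,s^{-1}=-2\,N_i\cdot N_j .$$
This proves Theorem 1. ∎

## 6. Complement: angle conditions only in codimension two

In a general polytope, $F_i$ and $F_j$ can meet in a face of codimension greater than two. The usual form of Gromov's conjecture assumes nothing about such pairs. Our method also covers this form. The extra ingredient is due to Bi [2, §2.3]: near the faces of codimension three, one contracts the normals to the radial direction with a logarithmic cutoff.

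**Theorem 6** (Bi [2]; see also [13]). *The conclusions of Theorem 1 remain true if (1) is assumed only when $F_i\cap F_j$ has codimension two.*

*Proof.* Let $S$ be the union of the closed faces of codimension three, and let $r$ be the Euclidean distance to $S$. We have
$$\|s/r\|\le C\|s\|_{H^1}\qquad(s\in H^1(\Omega)).\tag{13}$$
To see this, extend $s$ to $H^1(\mathbb R^n)$ and apply Hardy's inequality $\int_{\mathbb R^3}w^2|y|^{-2}\le4\int_{\mathbb R^3}|dw|^2$ in the directions normal to each such face.

*Modified normals.* For $0<\varepsilon<1$ put
$$\rho=\max\big(r,\ \varepsilon e^{-1/\varepsilon}\big),\qquad \tau=\min\big(1,\ 1+\varepsilon\log(\rho/\varepsilon)\big)\in[0,1].$$
Thus $\tau=0$ on $S$, and $\tau=1$ where $r\ge\varepsilon$. Below, $C$ is independent of both $\delta$ and $\varepsilon$, while $C_\varepsilon$ is independent of $\delta$.

For $x\in\Omega$ with $\ell_i(x)\le\frac12$, the vector $N_i$ lies in the open hemisphere centred at the Euclidean unit vector $x/|x|$. Let $N_i'(x)$ be the point a fraction $\tau(x)$ of the way along the shortest arc from $x/|x|$ to $N_i$. Then
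$$N_i'\cdot x\ge N_i\cdot x,\qquad |dN_i'|\le C\big(|d\tau|+\mathbf 1_{\{r<\varepsilon\}}\big)\le C\varepsilon/\rho .$$
Extend $N_i'$ to a Lipschitz map $\Omega\to\mathbb R^n$. The choice does not matter, because $f_i=0$ where $\ell_i>\frac12$.

In polar coordinates on a hemisphere, the map $(\theta,\omega)\mapsto(\tau\theta,\omega)$ is $1$-Lipschitz, since $\sin\tau\theta\le\sin\theta$. Hence $N_i'\cdot N_j'\ge N_i\cdot N_j$ on $F_i\cap F_j$. If $F_i\cap F_j$ has codimension greater than two, it lies in $S$, and $N_i'\cdot N_j'=1$ there. So (1) holds for all pairs when the $N_i$ are replaced by the $N_i'$.

Define $B'$, $V'$ and $\mathcal E'$ using the $N_i'$. The integrands in (5) and (6) acquire one more term,
$$\sum_{i,a}f_i\,\big\langle e_a\,\alpha(s)\,\partial_{e_a}N_i',\,s\big\rangle,\qquad\text{of absolute value at most}\quad \frac{C\varepsilon}{\rho}\sum_if_i\,|s|^2.\tag{14}$$

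*Existence.* The maps $N_i^t=(1-t)N_i+tN_i'$ satisfy $|N_i^t|\le1$ and $N_i^t\cdot x\ge N_i\cdot x$ on the support of $f_i$. The corresponding term (14) is at most $C_\varepsilon\ell^{-1}|s|^2$. Since the inequality defining $K$ is strict, (7) holds along this path with the same $K$, and with $C_\delta$ now depending also on $\varepsilon$.

By (4) and Step 2 of Lemma 3, we obtain a norm-continuous path of Fredholm operators from $B$ to $B'$, acting on even functions. So $B'$ has index $1$, and there are even $s_\delta\in H_0^1$ with $B's_\delta=0$ and $\|s_\delta\|=1$.

*Estimate.* The proof of (9) applies to $V'$, with a constant $C_\varepsilon$. To control (14), use (10) with $Z=x/\rho$. Since $\langle X,Z\rangle\ge c\rho^{-1}\sum f_i$ and $|\operatorname{div}Z|+|Z|^2\le C\rho^{-2}$, we get
$$\int\rho^{-1}\sum_if_i\,|s|^2\le C\big(\|\widetilde\nabla s\|^2+\|s/\rho\|^2\big).$$
Therefore
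$$\mathcal E'(s_\delta)\le C_\varepsilon\sqrt\delta\,\big(1+\mathcal E'(s_\delta)\big)+C\varepsilon\big(\mathcal E'(s_\delta)+\|s_\delta/\rho\|^2\big).$$

*Limits.* Fix a small $\varepsilon$ and let $\delta\to0$. Since $1/\rho$ is bounded, $\mathcal E'(s_\delta)$ stays bounded. The compactness argument in Step 1 of Section 5 gives an even $L^2$-limit $s^\varepsilon$ with $\|s^\varepsilon\|=1$. By lower semicontinuity on each set $\{\ell>\eta\}$,
$$\|\nabla s^\varepsilon\|^2\le C\varepsilon\,\|s^\varepsilon/\rho\|^2 .$$
In particular $s^\varepsilon\in H^1(\Omega)$. Since $\rho\ge r$, inequality (13) now shows that $\|\nabla s^\varepsilon\|\to0$ as $\varepsilon\to0$.

Let $P=\zeta(1-\chi_i)$ be as in Step 2 of Section 5. The support of $\zeta$ misses $S$. So for small $\varepsilon$ we have $N_i'=N_i$ wherever $\zeta b_i\ne0$. The argument of that step needs only bounded energy, and it gives $Ps^\varepsilon\in H_0^1$.

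A subsequence of $s^\varepsilon$ thus converges, weakly in $H^1$ and strongly in $L^2$, to an even parallel $s$ with $\|s\|=1$ and $Ps\in H_0^1$ for every such $P$. Hence (12) holds, and Steps 3 and 4 of Section 5 finish the proof. ∎
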